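\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{observation}[theorem]{\bf Observation}

\begin{document}

\title{The vertex connectivity of direct products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the direct product $G\times H$ two pairs from $V(G)\times V(H)$ are joined when they are adjacent in both coordinates. Its edge connectivity is given by a formula of \v Spacapan, while the problem of expressing its vertex connectivity $\kappa(G\times H)$ through the factors has remained open. We show that this problem has a negative answer. No formula, in a broad sense defined below, gives $\kappa(G\times H)$ even up to a factor $n^{1/33}$ for factors with at most $n$ vertices, and the components of a minimum vertex-cut can form any prescribed pattern. The obstruction is the failure of Hall's condition. For factors that satisfy it, in particular for regular graphs, we give an explicit function $\mu=\mu(G,H)$ with
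$$\frac{\mu}{1+3\mu/\delta(G\times H)}\leq\kappa(G\times H)\leq \mu\,,$$
and the error term has the right order. We also characterize the graphs $H$ such that $\kappa(G\times H)=\min\{\delta(G)\delta(H),\kappa(G)|V(H)|\}$ for every $G$. Almost all graphs have this property.
\end{abstract}

\section{Introduction}

By a theorem of Weichsel \cite{we}, the direct product of two connected graphs fails to be connected exactly when both are bipartite. The quantitative version of this question asks for the connectivity of a product in terms of the factors, and for the shape of its minimum cuts, see \cite{book}. For the Cartesian product \v Spacapan \cite{cart} proved that
$$\kappa(G\Box H)=\min\{\kappa(G)|V(H)|,\kappa(H)|V(G)|,\delta(G)+\delta(H)\}\,,$$
and the vertex connectivity of the strong and the lexicographic product is also known \cite{strong,lex}. In \cite{edge} he found a formula for the edge connectivity of the direct product and showed that, apart from two exceptional factors, its minimum edge-cuts fall into eight types.

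Much less is known about the vertex connectivity of the direct product. Bre\v sar and \v Spacapan \cite{bs} gave upper bounds, and Mamut and Vumar \cite{mv} treated two complete graphs. Guji and Vumar \cite{gv} conjectured that
$$\kappa(G\times K_n)=\min\{(n-1)\delta(G),n\kappa(G)\}\qquad(n\geq 3)\,,$$
which was proved by Wang and Wu \cite{ww} and by Wang and Xue \cite{wx}. There are further results when one factor is $K_2$ \cite{wy}, a complete multipartite graph \cite{wy2}, or a cycle \cite{sb}; see the overview in \cite{yt}. In this article we prove that neither theorem of \cite{edge} has an analogue for vertex-cuts of arbitrary direct products. We then give formulas for large classes of factors.

We first fix the notation. Factors are finite, simple and connected, with at least two vertices. For a set $A$ of vertices, $N(A)$ is the set of all vertices with a neighbor in $A$ (so it may meet $A$), and $N[A]=A\cup N(A)$. A {\em vertex-cut} is a set of vertices whose removal disconnects the graph. If $S$ is a vertex-cut of $G\times H$, we divide the other vertices into nonempty sets $B$ ({\em black}) and $W$ ({\em white}) with no edge between them. If $S$ is minimum, then each of its vertices has neighbors of both colors. The {\em layer} $H_x$ is $\{x\}\times V(H)$, and for $Z\subseteq V(G\times H)$ we write
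$$Z_x=\{y\,|\,(x,y)\in Z\}\quad{\rm and}\quad Z^y=\{x\,|\,(x,y)\in Z\}\,.$$

Since $\kappa(G\times H)$ can be computed from the product by network flows, a negative answer has to say what a formula is. We allow two kinds; in both, $d$ is a constant depending on the formula. A {\em formula of the first kind} is a function
$$\Phi(G,H)=\min\{F(a,b)\,|\,a\in I(G),\ b\in J(H)\}\,,$$
where $F$ is any function, and $I$ and $J$ assign to each graph of order $n$, in any way, a nonempty set of $d$-tuples of integers between $0$ and $n^d$. All the formulas cited above are of this kind.

A {\em formula of the second kind} may contain nested sums, minima and maxima. It uses $G$-variables and $H$-variables. A $G$-variable ranges over a finite nonempty set that depends, in any way, on $G$ and on the $G$-variables bound before it: for instance over the cuts of $G$, or over the components of a cut. A {\em $G$-parameter} is any function of $G$ and the $G$-variables with integer values between $0$ and $|V(G)|^d$. The same definitions apply to $H$. The formula is a fixed expression built from parameters and positive constants by addition, multiplication, division by nowhere vanishing expressions, $\min$, $\max$, and the operators $\min_\xi$, $\max_\xi$, $\sum_\xi$ over a variable $\xi$. A sum has at most $|V(G)|^d$ (resp.\ $|V(H)|^d$) terms.

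The following theorem and its corollary are proved in Section \ref{size}.

\begin{theorem}\label{gap}
For every sufficiently large $n$ there are a number $k>0$ and at least $2^{n^{1/32}}$ pairs $(G_i,H_i)$ of connected nonbipartite graphs of order at most $n$, such that
$$\kappa(G_i\times H_i)\leq k\quad{\rm and}\quad\kappa(G_j\times H_i)\geq n^{1/32}k\quad{\rm whenever}\ i\neq j\,.$$
\end{theorem}

\begin{corollary}\label{noformula}
There is no formula $\Phi$ of either kind and no constant $c$ such that
$$\Phi(G,H)\leq\kappa(G\times H)\leq c\,n^{1/33}\,\Phi(G,H)$$
for all $n$ and all connected nonbipartite graphs $G$ and $H$ of order at most $n$.
\end{corollary}

In Section \ref{structure} we show that there is no list of types either.

\begin{theorem}\label{pattern}
For every $m\times m$ zero-one matrix $(a_{ij})$ there are connected nonbipartite graphs $G$ and $H$, with vertices $x_1,\ldots,x_m$ and $y_1,\ldots,y_m$ respectively, such that the following holds for every minimum vertex-cut $S$ of $G\times H$. The graph $(G\times H)-S$ has two components; one contains all $(x_i,y_j)$ with $a_{ij}=1$, and the other contains all $(x_i,y_j)$ with $a_{ij}=0$.
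\end{theorem}

These constructions use large independent sets with few neighbors. We say that $G$ satisfies {\em Hall's condition} if $|N(A)|\geq|A|$ for all $A\subseteq V(G)$. By Hall's theorem this means that $G\times K_2$ has a perfect matching, that is, some permutation of $V(G)$ maps each vertex to a neighbor. Regular graphs, Hamiltonian graphs and graphs with a perfect matching all satisfy it. Let
$$\mu_1(G,H)=\min\big(|N[P]|\,|N[Q]|-|P|\,|Q|\big)\,,$$
where $P\subseteq V(G)$ and $Q\subseteq V(H)$ are nonempty and $N[P]\times N[Q]\neq V(G\times H)$; an empty minimum is $\infty$. This is the quantity that gives the connectivity of the strong product in \cite{strong}. A {\em bipartite pair} is a pair $(P_0,P_1)$ of disjoint nonempty independent sets, and for such a pair we put $\overline P_0=P_0\cup N(P_1)$ and $\overline P_1=P_1\cup N(P_0)$. Let
$$\mu_2(G,H)=\min\sum_{i=0}^1\big(|\overline P_i|\,|\overline Q_i|-|P_i|\,|Q_i|\big)\,,$$
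where $(P_0,P_1)$ is a bipartite pair in $G$ and $(Q_0,Q_1)$ is a bipartite pair in $H$. Then
$$\mu(G,H)=\min\{\delta(G)\delta(H),\mu_1(G,H),\mu_2(G,H)\}$$
is a formula of the first kind. Finally, let $\beta(G)$ be the minimum of $|N(A)|-|A|$ over all nonempty independent sets $A$ in $G$. We prove the next theorem in Section \ref{hall}.

\begin{theorem}\label{formula}
Let $G$ and $H$ satisfy Hall's condition, and put $\mu=\mu(G,H)$ and $\delta=\delta(G)\delta(H)$. Then
$$\frac{\mu}{1+3\mu/\delta}\leq\kappa(G\times H)\leq\mu\,.$$
Moreover $\kappa(G\times H)=\mu$ if $\mu\leq\min\{\beta(G)\delta(H),\beta(H)\delta(G)\}$.
\end{theorem}

Thus $\mu$ is always within a factor $4$ of the connectivity of such a product, and it is asymptotically equal to it when the connectivity is small compared with the minimum degree. The constant $3$ cannot be replaced by any number less than $1/18$ (Remark \ref{sharp}).

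The last theorem, proved in Section \ref{max}, is an exact formula in which one factor is arbitrary. The conjecture of Guji and Vumar is the case $H=K_n$.

\begin{theorem}\label{exact}
For a graph $H$, the equality
$$\kappa(G\times H)=\min\{\delta(G)\delta(H),\kappa(G)|V(H)|\}$$
holds for every graph $G$ if and only if $\kappa(H)=\kappa(H\times K_2)=\delta(H)$ and $H$ satisfies Hall's condition. Almost all graphs $H$ have these properties.
\end{theorem}

\section{The size of a minimum vertex cut}
\label{size}

An {\em $r$-maze} is a connected graph in which each edge has a {\em lock} from $\{1,\ldots,r\}$ and each vertex holds a set of {\em keys} from $\{1,\ldots,r\}$. For $r$-mazes $X$ and $Y$ let $X*Y$ be the following spanning subgraph of $X\Box Y$. The edge $(u,v)(u',v)$ is present if $v$ holds the key equal to the lock of $uu'$, and the edge $(u,v)(u,v')$ is present if $u$ holds the key equal to the lock of $vv'$. We will show that the vertex connectivity of a direct product can detect whether $X*Y$ is connected.

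Let $M\geq3$ be an integer and $D=M^{2r-1}$. From an $r$-maze $X$ we build a graph $\Gamma(X)$. Its vertex set is a disjoint union of {\em classes}. Each class has a {\em level}, shared by its vertices, and a class of level $j$ has $DM^j$ vertices. To {\em join} two classes means to add all edges between them.
\begin{itemize}
\item For each vertex $u$ take a clique $R_u$ of level $0$.
\item For each vertex $u$ and each key $i$ held by $u$ take two independent {\em key classes} of levels $i$ and $2r-i$. Join them to each other and to $R_u$.
\item For each edge $uu'$ with lock $i$ take two independent {\em lock classes} of levels $-i$ and $i-2r$. Join them to each other, join one of them to $R_u$, and join the other to $R_{u'}$.
\end{itemize}
The graph $\Gamma(X)$ is connected and nonbipartite. The number $c(X)$ of its classes does not depend on $M$. Every vertex of $\Gamma(X)$ has neighbors in exactly one clique $R_u$, and we call $u$ its {\em home}. The home of a vertex of $\Gamma(X)\times\Gamma(Y)$ is the pair of the homes of its coordinates.

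\begin{lemma}\label{maze}
Let $X$ and $Y$ be $r$-mazes, $G=\Gamma(X)$ and $H=\Gamma(Y)$.
\begin{itemize}
\item[(i)] If $|S|<(D-2)^2$, then any two vertices of $(G\times H)-S$ whose homes lie in one component of $X*Y$ lie in one component of $(G\times H)-S$.
\item[(ii)] If $X*Y$ is not connected, then $\kappa(G\times H)\leq c(X)c(Y)D^2/M$.
\end{itemize}
\end{lemma}

\proof (i) Two vertices with home $(u,v)$ have at least $(D-2)^2$ common neighbors in $R_u\times R_v$, and so have one outside $S$. It remains to lift each edge of $X*Y$ to an edge of $(G\times H)-S$. By symmetry consider an edge $(u,v)(u',v)$, where $uu'$ has lock $i$ and $v$ holds key $i$. Let $L,L'$ be the corresponding lock classes of $G$, of levels $-i,i-2r$, and let $K,K'$ be the corresponding key classes of $H$, of levels $i,2r-i$. The sets $L\times K$ and $L'\times K'$ are completely joined, and their homes are $(u,v)$ and $(u',v)$ in some order. Each has $D^2$ vertices, so neither is contained in $S$.

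(ii) Let $S$ consist of all $(x,y)$ for which the levels of $x$ and $y$ have negative sum. It is a union of products of two classes, each of size at most $D^2/M$, so $|S|\leq c(X)c(Y)D^2/M$. Consider an edge $(x,y)(x',y')$ of $(G\times H)-S$ whose ends have different homes. By symmetry assume that $x$ and $x'$ have different homes $u$ and $u'$. Then they lie in the lock classes of $uu'$, say with levels $-i$ and $i-2r$, where $i$ is the lock. Hence $y$ and $y'$ have levels at least $i$ and $2r-i$. Adjacent vertices of positive level lie in the two classes of a single key, and their levels have sum $2r$. So the levels are exactly $i$ and $2r-i$, and $y,y'$ have a common home $v$ which holds key $i$. Therefore $(u,v)(u',v)$ is an edge of $X*Y$. Since $S$ misses all the sets $R_u\times R_v$, it is a vertex-cut.
\qed

Next we construct mazes that compare two words. Call a word $a=a_1\ldots a_m$ over $\{1,2,3\}$ {\em proper} if consecutive letters are different. For proper words $a$ and $b$ of length $m$ define two $3$-mazes.
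\begin{itemize}
\item $X_a$ is the path $0,1,\ldots,m$. The edge from $i-1$ to $i$ has lock $a_i$. The vertices $0$ and $m$ hold all keys, and any other vertex $i$ holds all keys except $a_i$.
\item $Y_b$ is the path $1,\ldots,m$. The edge from $j$ to $j+1$ has lock $b_j$, and the vertex $j$ holds all keys except $b_j$.
\end{itemize}

\begin{lemma}\label{words}
The graph $X_a*Y_b$ is disconnected if and only if $a=b$.
\end{lemma}

\proof The grid edge $(i-1,j)(i,j)$ is missing exactly when $a_i=b_j$. The grid edge $(i,j)(i,j+1)$ is missing exactly when $0<i<m$ and $a_i=b_j$. So if $a=b$, then no edge leaves the set $\{(i,j)\,|\,i\geq j\}$.

Conversely, suppose that $X_a*Y_b$ is disconnected. For $1\leq i,j\leq m$ call $(i,j)$ {\em bad} if $(i-1,j)$ and $(i,j)$ lie in different components; this implies $a_i=b_j$. The vertices $(0,j)$ induce a path, so a bad pair exists. Let $(i,j)$ be bad. The paths used below are present because the words are proper.

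Suppose that $j<m$. The path $(i-1,j),(i-1,j+1),(i,j+1)$ shows that $(i,j)$ and $(i,j+1)$ lie in different components, and hence $i<m$. Now the path $(i,j),(i+1,j),(i+1,j+1)$ shows that $(i+1,j+1)$ is bad.

Suppose that $j>1$. The path $(i,j),(i,j-1),(i-1,j-1)$ shows that $(i-1,j-1)$ and $(i-1,j)$ lie in different components, and hence $i>1$ and $a_{i-1}=b_{j-1}$. Now the path $(i-1,j),(i-2,j),(i-2,j-1)$ shows that $(i-1,j-1)$ is bad.

It follows that some diagonal of $\{1,\ldots,m\}^2$ contains $m$ bad pairs. It must be the main diagonal, so $a=b$.
\qed

\noindent{\bf Proof of Theorem \ref{gap}.}
Let $r=3$, $m=\lceil n^{1/32}\rceil$, $M=200m^3$ and $k=D^2/(2m)$. Take the pairs $(\Gamma(X_a),\Gamma(Y_a))$ for the $3\cdot2^{m-1}$ proper words $a$ of length $m$. For large $n$ each of these graphs has at most $7(m+1)+2m\leq10m$ classes, each of size at most $M^{10}$. So its order is $O(m^{31})$, which is at most $n$. By Lemmas \ref{maze} and \ref{words},
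$$\kappa(\Gamma(X_a)\times\Gamma(Y_a))\leq100m^2D^2/M=k\,,$$
while for $a\neq b$ we have $\kappa(\Gamma(X_a)\times\Gamma(Y_b))\geq(D-2)^2\geq D^2/2=mk$.
\qed

\begin{lemma}\label{round}
Let $\Phi$ be a formula of the second kind and $\eta>0$. For every $n$ the graphs of order at most $n$ can be divided into a number of groups bounded independently of $n$, so that $\Phi(G',H)\leq n^\eta\,\Phi(G,H)$ for every $H$ whenever $G$ and $G'$ are in the same group.
\end{lemma}

\proof We prove this for all subexpressions and all $\eta$ by induction. Here $G$ and $H$ stand for graphs together with values of the variables bound outside the subexpression.

For a constant or an $H$-parameter one group suffices. For a $G$-parameter we form one group for the value $0$ and one for each interval $[n^{j\eta},n^{(j+1)\eta})$ with $0\leq j\leq d/\eta$. For a binary operation we take the common refinement of the partitions of the two operands for $\eta/2$. For an operator over an $H$-variable we keep the partition of the inner expression.

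For an operator over a $G$-variable $\xi$, take the partition of the pairs $(G,\xi)$ given by the inner expression and $\eta/2$. If the operator is $\min$ or $\max$, we classify $G$ by the set of groups that contain some $(G,\xi)$. If it is a sum, then for each group the number of $\xi$ with $(G,\xi)$ in that group is a $G$-parameter. We take the common refinement of the partitions of these parameters for $\eta/2$, and compare the two sums group by group.
\qed

\noindent{\bf Proof of Corollary \ref{noformula}.}
Suppose that $\Phi$ and $c$ exist. Fix $0<\eta<1/32-1/33$, let $n$ be large, and take the pairs from Theorem \ref{gap}. We claim that $\Phi(G_j,H_i)\leq n^\eta\,\Phi(G_i,H_i)$ for some $i\neq j$. For the second kind this follows from Lemma \ref{round}. For the first kind we use the fooling set argument of communication complexity \cite{kn}. Choose tuples $a_i,b_i$ that attain the minimum $\Phi(G_i,H_i)$. There are at most $(n^d+1)^d$ tuples, so $a_i=a_j$ for some $i\neq j$, and then $\Phi(G_j,H_i)\leq F(a_i,b_i)=\Phi(G_i,H_i)$. The claim gives
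$$n^{1/32}k\leq\kappa(G_j\times H_i)\leq c\,n^{1/33}\,\Phi(G_j,H_i)\leq c\,n^{1/33+\eta}\,k\,,$$
which is false for large $n$.
\qed

\begin{remark}
The proof also excludes formulas of the first kind in which the tuples are replaced by arbitrary strings of at most $n^{1/33}$ bits.
\end{remark}

\section{The structure of a minimum vertex cut}
\label{structure}

The mazes of Section \ref{size} are now used with a large number of locks. \\

\noindent{\bf Proof of Theorem \ref{pattern}.}
Add to the matrix a row of ones and a row of zeros. Let $X=K_{m+2}$ and $Y=K_m$ be the complete graphs on the rows and on the columns, and give all edges of $X$ and $Y$ distinct locks. A column $j$ holds the key to the edge $ii'$ if $a_{ij}=a_{i'j}$, and a row $i$ holds the key to the edge $jj'$ if $a_{ij}=a_{ij'}$. Thus two positions in a common row or column are adjacent in $X*Y$ exactly when their entries agree. Because of the added rows, $X*Y$ has exactly two components, the ones and the zeros.

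Choose $M$ so large that $c(X)c(Y)D^2/M<(D-2)^2$. Let $G=\Gamma(X)$ and $H=\Gamma(Y)$, and choose $x_i\in R_i$ in $G$ and $y_j\in R_j$ in $H$. Let $S$ be a minimum vertex-cut. By Lemma \ref{maze}(ii) we have $|S|<(D-2)^2$. By Lemma \ref{maze}(i) the graph $(G\times H)-S$ has exactly two components: the vertices whose home has entry $1$, and those whose home has entry $0$. All neighbors of $(x_i,y_j)$ have home $(i,j)$. So $(x_i,y_j)$ does not have neighbors in both components, and therefore it is not in $S$.
\qed

\section{Minimum vertex cuts under Hall's condition}
\label{hall}

\begin{observation}\label{upper}
For any graphs $G$ and $H$,
$$\kappa(G\times H)\leq\mu(G,H)\leq\min\{\delta(G)\delta(H),\kappa(G)|V(H)|,\kappa(H)|V(G)|\}\,.$$
\end{observation}

\proof If $R\neq\emptyset$ and $N[R]\neq V(G\times H)$, then $N(R)\setminus R$ is a vertex-cut. For the first inequality apply this to a single vertex, to $P\times Q$, and to $(P_0\times Q_0)\cup(P_1\times Q_1)$. In the last case $N[R]$ is contained in $(\overline P_0\times\overline Q_0)\cup(\overline P_1\times\overline Q_1)$ and misses $P_0\times Q_1$. If $P$ is a component of a minimum vertex-cut of $G$ and $Q=V(H)$, we get $\mu_1\leq\kappa(G)|V(H)|$. If $G$ is complete, then $\delta(G)\delta(H)\leq\kappa(G)|V(H)|$. The rest follows by symmetry.
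\qed

For a set $A$ of vertices of a factor let
$$e(A)=|N(A)|-|A|\quad{\rm and}\quad A^\circ=A\setminus N(A)\,.$$
The passage from $A$ to the independent set $A^\circ$ is a standard step in the theory of critical independent sets \cite{zh}.

\begin{lemma}\label{sets}
Let $A,A'\subseteq V(G)$.
\begin{itemize}
\item[(i)] If $\emptyset\neq A\subseteq N(A)\neq V(G)$, then $e(A)\geq\kappa(G)$. If $A\not\subseteq N(A)$, then $e(A)\geq\beta(G)$.
\item[(ii)] Suppose that $A\subseteq N(A')$ and $A'\subseteq N(A)$, and that $P_0=A^\circ$ and $P_1=(A')^\circ$ are nonempty. Then $(P_0,P_1)$ is a bipartite pair and
$$|\overline P_0\setminus P_0|+|\overline P_1\setminus P_1|\leq e(A)+e(A')\,.$$
\end{itemize}
\end{lemma}

\proof We have $e(A)=|N(A)\setminus A|-|A^\circ|$ and $N(A^\circ)\subseteq N(A)\setminus A$. In the first case of (i) the set $N(A)\setminus A$ is a vertex-cut of size $e(A)$. In the second case $e(A)\geq e(A^\circ)\geq\beta(G)$.

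In (ii) the hypotheses give $P_1\subseteq N(A)\setminus A$. Hence $P_0\cap P_1=\emptyset$ and $\overline P_1\subseteq N(A)\setminus A$, so $|\overline P_1|-|P_0|\leq e(A)$. Likewise $|\overline P_0|-|P_1|\leq e(A')$, and we add the two inequalities.
\qed

From now on $G$ and $H$ satisfy Hall's condition, so $e(A)\geq0$ for all $A$. We write $\delta=\delta(G)\delta(H)$ and $\mu=\mu(G,H)$, and we let $S$ be a minimum vertex-cut of size $s=\eps\delta$. For $x\in V(G)$ put
$$C_x=\bigcup_{x'\in N(x)}B_{x'}\,.$$

\begin{lemma}\label{identity}
If $s<\delta$, then $N(C_x)=B_x\cup S_x$ for every $x\in V(G)$, and
\begin{equation}\label{sum}
s=\sum_{x\in V(G)}e(C_x)+\sum_{y\in V(H)}e(B^y)\,.
\end{equation}
\end{lemma}

\proof Every vertex of $S$ has a black neighbor, and since $s<\delta$ so does every black vertex. Hence $N(B)=B\cup S$, which is the first assertion. Since $y\in C_x$ if and only if $x\in N(B^y)$, we have $\sum_x|C_x|=\sum_y|N(B^y)|$. So the right side of \eqref{sum} equals $|B\cup S|-|B|$.
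\qed

In the next three lemmas we assume that $\eps<1/4$. Call $x\in V(G)$ {\em light} if $|S_x|\leq\delta(H)/2$, and call $y\in V(H)$ {\em light} if $|S^y|\leq\delta(G)/2$. The other vertices of the factors are {\em heavy}, and their numbers satisfy
\begin{equation}\label{heavy}
h_G\leq2\eps\delta(G)<\delta(G)/2\quad{\rm and}\quad h_H\leq2\eps\delta(H)<\delta(H)/2\,.
\end{equation}
The following is immediate from \eqref{heavy}.

\begin{observation}\label{nbr}
If $y\in V(H)$ is light, then every vertex of $G$ has a light neighbor $x$ with $(x,y)\notin S$. The same holds with the factors interchanged.
\end{observation}

As in \cite{edge}, let $K(x,y)$ be the complete bipartite subgraph with parts $N(x)\times\{y\}$ and $\{x\}\times N(y)$. If $x$ and $y$ are light, then neither part is contained in $S$. So all vertices of $K(x,y)-S$ have one color, which we denote by $\chi(x,y)$. For light $x$ and $y$ we have
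\begin{equation}\label{chi}
y\in C_x\iff x\in N(B^y)\iff\chi(x,y)\mbox{ is black}\,.
\end{equation}

\begin{lemma}\label{diagonal}
If $xx'\in E(G)$ and $yy'\in E(H)$ have light ends, then $\chi(x,y)=\chi(x',y')$.
\end{lemma}

\proof Suppose that $\chi(x,y)$ is black and $\chi(x',y')$ is white. There are at least $\delta(G)/2$ vertices $a\in N(x)$ with $(a,y)$ black, and at least $\delta(H)/2$ vertices $b\in N(y')$ with $(x',b)$ white. Take any such $a$ and $b$. All vertices of $N(a)\times\{y'\}$ are common neighbors of $(a,b)$ and $(a,y)$, and not all of them are in $S$, because $y'$ is light. So $(a,b)$ is not white. All vertices of $\{x\}\times N(b)$ are common neighbors of $(a,b)$ and $(x',b)$, so in the same way $(a,b)$ is not black. Hence $(a,b)\in S$. This gives $s\geq\delta/4$, a contradiction.
\qed

Let $x$ and $y$ be light, with light neighbors $x'$ and $y'$. By Lemma \ref{diagonal} we can define
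$$\chi^*(x,y)=\chi(x',y)=\chi(x,y')\,,$$
and this does not depend on the choice of $x'$ and $y'$. If $(x,y)\notin S$, then its color is $\chi^*(x,y)$, because it is a vertex of $K(x',y)$. We call the pair $(x,y)$ {\em split} if $\chi(x,y)\neq\chi^*(x,y)$. Replacing one coordinate by a light neighbor interchanges $\chi$ and $\chi^*$, and so it takes split pairs to split pairs.

\begin{lemma}\label{split}
If there is a split pair, then $s\geq(1-3\eps)\mu$.
\end{lemma}

\proof Let $X\subseteq V(G)$ and $Y\subseteq V(H)$ be the projections of the set of split pairs. All light neighbors of a vertex of $X$ are in $X$. If $(x,y)$ is split, then $\chi(\cdot,y)$ properly $2$-colors the component of $G[X]$ that contains $x$. So the ends of an edge of $G[X]$ have no common light neighbor, and $|X|\geq2(\delta(G)-h_G)$.

Fix a permutation $\sigma$ of $V(G)$ that maps each vertex to a neighbor, and call the ordered pairs $(x,\sigma(x))$ {\em arcs}. Let $2p$ be the number of arcs with both ends in $X$. Define arcs in $H$ in the same way, and let $2q$ be the number of those with both ends in $Y$. We have $2p\geq|X|-h_G$, so by \eqref{heavy} and symmetry
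\begin{equation}\label{pq}
p\geq(1-3\eps)\delta(G)\quad{\rm and}\quad q\geq(1-3\eps)\delta(H)\,.
\end{equation}
Choose an arc $(x_0,x_1)$ in $X$ for which $u=e(C_{x_0})+e(C_{x_1})$ is smallest, and an arc $(y_0,y_1)$ in $Y$ for which $t=e(B^{y_0})+e(B^{y_1})$ is smallest. Every vertex is an end of two arcs, so \eqref{sum} gives
\begin{equation}\label{avg}
pu+qt\leq s\,.
\end{equation}

Put $P_i=(B^{y_i})^\circ$ and $Q_i=(C_{x_i})^\circ$ for $i=0,1$. By \eqref{chi} and Lemma \ref{identity}, a light vertex $x$ is in $P_i$ exactly when $(x,y_i)$ is black and split, and a light vertex $y$ is in $Q_i$ exactly when $(x_i,y)$ is white and split. In particular the light vertices of $P_i$ are in $X$, and those of $Q_i$ are in $Y$.

We check the hypotheses of Lemma \ref{sets}(ii). Since $y_i\in Y$ there is a split pair $(x,y_i)$. After replacing $x$ by a light neighbor if necessary, $\chi(x,y_i)$ is black. By Observation \ref{nbr} there is a light neighbor $x'$ of $x$ with $(x',y_i)\notin S$. This vertex is black and split, so $P_i\neq\emptyset$. Interchanging the factors and the colors gives $Q_i\neq\emptyset$. If $(x,y_0)$ is black, then it has a neighbor in $N(x)\times\{y_1\}$ outside $S$, so $B^{y_0}\subseteq N(B^{y_1})$. If $y\in C_{x_0}$, then $(a,y)$ is black for some $a\in N(x_0)$. The vertices $(a,y)$ and $(x_1,y)$ have a common neighbor in $\{x_0\}\times N(y)$ outside $S$, so $(x_1,y)$ is not white. By Lemma \ref{identity} this shows that $C_{x_0}\subseteq N(C_{x_1})$. Both inclusions also hold with the indices interchanged.

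Thus $(P_0,P_1)$ and $(Q_0,Q_1)$ are bipartite pairs, and the numbers $t_i=|\overline P_i\setminus P_i|$ and $u_i=|\overline Q_i\setminus Q_i|$ satisfy $t_0+t_1\leq t$ and $u_0+u_1\leq u$. Since $P_i$ is independent, exactly $2|P_i|$ arcs have an end in $P_i$. Each of them has a heavy end or has both ends in $X$. Hence $|P_i|\leq p+h_G$, and likewise $|Q_i|\leq q+h_H$. Therefore
$$\mu\leq\sum_{i=0}^1\big(|P_i|u_i+|Q_i|t_i+t_iu_i\big)\leq(pu+qt)+(h_Gu+h_Ht)+tu\,.$$
By \eqref{heavy}, \eqref{pq} and \eqref{avg}, and since $4(1-3\eps)>1$,
$$h_Gu+h_Ht\leq\frac{2\eps s}{1-3\eps}\quad{\rm and}\quad
tu\leq\frac{(pu+qt)^2}{4pq}\leq\frac{\eps s}{4(1-3\eps)^2}\leq\frac{\eps s}{1-3\eps}\,.$$
Together with \eqref{avg} this gives $\mu\leq s/(1-3\eps)$.
\qed

\begin{lemma}\label{nosplit}
If there is no split pair, then $s\geq(1-2\eps)\mu$.
\end{lemma}

\proof Now every vertex $(x,y)\notin S$ with light coordinates has color $\chi(x,y)$. We first show that $C_x\subseteq N(C_x)$ for light $x$, and $B^y\subseteq N(B^y)$ for light $y$. If $b\in C_x$, take a light neighbor $y'$ of $b$ with $(x,y')\notin S$. This vertex has a black neighbor, so it is black, and $y'\in C_x$ by \eqref{chi}. If $a\in B^y$, take a light neighbor $x'$ of $a$ with $(x',y)\notin S$. Since $(a,y)$ lies in $K(x',y)$, the color $\chi(x',y)$ is black, and so $x'\in B^y$.

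Let $X$ be the set of light $x$ for which $\chi(x,\cdot)$ is not constant, and let $Y$ be the set of light $y$ for which $\chi(\cdot,y)$ is not constant. If $x\in X$, then $H_x$ contains both colors, so $\emptyset\neq N(C_x)\neq V(H)$. If $y\in Y$, then $\emptyset\neq N(B^y)\neq V(G)$ by \eqref{chi}. So if all light vertices of $G$ are in $X$, then \eqref{sum}, Lemma \ref{sets}(i) and Observation \ref{upper} give
$$s\geq\kappa(H)(|V(G)|-h_G)\geq(1-2\eps)\kappa(H)|V(G)|\geq(1-2\eps)\mu\,.$$
The same argument applies if all light vertices of $H$ are in $Y$.

Otherwise the matrix $\chi$ has a constant row and a constant column. Then all its constant rows and columns have the same color. Everything so far is valid for either naming of the colors, so we may assume that this color is white. Let $(a,b)$ be any black vertex and $x$ a light neighbor of $a$. By Observation \ref{nbr} there is a light neighbor $y$ of $b$ with $(x,y)\notin S$. Then $\chi(x,y)$ is black, and hence $x\in X$. In particular $X\neq\emptyset$ and $|X|+h_G\geq\delta(G)$. Likewise all light neighbors of $b$ are in $Y$. By \eqref{heavy},
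$$|X|\geq(1-2\eps)(|X|+h_G)\quad{\rm and}\quad|Y|\geq(1-2\eps)(|Y|+h_H)\,.$$
Choose $P$ among the sets $B^y$, $y\in Y$, and $Q$ among the sets $C_x$, $x\in X$, with $e(P)$ and $e(Q)$ smallest. They are contained in the projections of $B$, so $|N(P)|\leq|X|+h_G$ and $|Q|\leq|N(Q)|\leq|Y|+h_H$. Recall that $N[P]=N(P)\neq V(G)$ and $N[Q]=N(Q)$. By \eqref{sum},
\begin{align*}
s&\geq e(Q)|X|+e(P)|Y|\geq(1-2\eps)\big(e(Q)|N(P)|+e(P)|Q|\big)\\
&=(1-2\eps)\big(|N[P]|\,|N[Q]|-|P|\,|Q|\big)\geq(1-2\eps)\mu\,.
\end{align*}
\qed

\noindent{\bf Proof of Theorem \ref{formula}.}
The upper bound is Observation \ref{upper}. The lower bound is equivalent to $s\geq(1-3\eps)\mu$. For $\eps<1/4$ this follows from Lemmas \ref{split} and \ref{nosplit}, and for $\eps\geq1/4$ we have $(1-3\eps)\mu\leq\eps\mu\leq\eps\delta=s$.

For the last assertion suppose that $s<\mu\leq\min\{\beta(G)\delta(H),\beta(H)\delta(G)\}$. Then $s<\delta$, so Lemma \ref{identity} applies. Denote by $B_G,B_H$ and $W_G,W_H$ the projections of $B$ and $W$ to the factors. Choose $P$ among the nonempty sets $B^y$, and $Q$ among the nonempty sets $C_x$, with $e(P)$ and $e(Q)$ smallest. Then $P\subseteq B_G$ and $Q\subseteq B_H$, and by \eqref{sum}
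$$s\geq e(Q)|N(B_G)|+e(P)|B_H|\geq|N(P)|\,|N(Q)|-|P|\,|Q|\,.$$
The right side is at least $e(Q)|N(P)|\geq e(Q)\delta(G)$ and at least $e(P)|N(Q)|\geq e(P)\delta(H)$. Hence $e(Q)<\beta(H)$ and $e(P)<\beta(G)$. By Lemma \ref{sets}(i) we get $N(P)=N[P]$ and $N(Q)=N[Q]$. Since $s<\mu_1$, this forces $N(P)=V(G)$ and $N(Q)=V(H)$. So $N(B_G)=V(G)$, and the same argument for the white vertices gives $N(W_H)=V(H)$.

Put $t=\min\{\kappa(G),\beta(G)\}$, $u=\min\{\kappa(H),\beta(H)\}$ and $b=|V(H)|-|B_H|$. Every $C_x$ is nonempty. If $N(C_x)\neq V(H)$, then $e(C_x)\geq u$ by Lemma \ref{sets}(i), and otherwise $e(C_x)\geq b$. For each $y\in B_H$ there is a white vertex $(x,y')$ with $y'\in N(y)$. Then $x\notin N(B^y)$, and so $e(B^y)\geq t$. Using \eqref{sum} and $t\leq|V(G)|$ we obtain
$$s\geq\min\{u,b\}|V(G)|+t(|V(H)|-b)\geq\min\{u|V(G)|,t|V(H)|\}\,.$$
By Observation \ref{upper} and the assumption on $\mu$, the right side is at least $\mu$, a contradiction.
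\qed

\begin{remark}\label{sharp}
There are pairs of graphs satisfying Hall's condition with $\mu/\delta\to0$ and
$$\mu-\kappa(G\times H)\geq(1/18-o(1))\,\mu^2/\delta\,.$$
\end{remark}

\proof Let $t$ be large and even, and $d=t^2/2$. Take disjoint sets with $|A|=|I|=|J|=d$, $|T|=t+1$, $|T'|=|U|=t$ and $|Z|=|Z'|=d^2$. Let $G$ be the union of the cliques $A\cup T$, $T\cup T'$ and $T'\cup Z$. Let $H$ be the union of the cliques $J\cup U$ and $U\cup Z'$ and the complete bipartite graph with parts $I$ and $J$. Both graphs can be partitioned into cliques of size at least two, so they satisfy Hall's condition. Here $\delta=d(d+t)$. Independent sets of $G$ have at most two vertices, so $\mu_2\geq d(d-2)$.

Consider sets $P,Q$ in the definition of $\mu_1$. If $P$ meets $T'\cup Z$, then their value is at least $|N[P]|\geq d^2$ when $Q\neq V(H)$, and at least $|V(H)|\geq d^2$ when $Q=V(H)$. Similarly the value is at least $d^2$ if $Q$ meets $U\cup Z'$. If $Q\subseteq I$, it is at least $|N[P]|\,|J|\geq d^2$. In the remaining cases we can enlarge $Q$ to $I\cup J$, and $P$ to $A$ or $A\cup T$, without changing $N[P]$ and $N[Q]$. Both choices have value $3dt+2t^2+t$. So this number is $\mu$, and $\mu^2/\delta=(18+o(1))d$. On the other hand, for $R=(A\times(I\cup J))\cup(T\times I)$ we have
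$$|N(R)\setminus R|=\mu+|T'\times J|-|T\times I|=\mu-d\,.$$
\qed

\section{Minimum vertex cuts when one factor is maximally connected}
\label{max}

In this section $G$ and $H$ are arbitrary and $S$ is a vertex-cut of $G\times H$. We call $x\in V(G)$ {\em mixed} if $H_x$ contains vertices of both colors. The matching number is denoted by $\nu$.

\begin{lemma}\label{triangle}
There is no triangle $x_1x_2x_3$ of mixed vertices with $|S_{x_i}|<\kappa(H)$ for $i=1,2,3$.
\end{lemma}

\proof Suppose there is one, and write $B_i,W_i,S_i$ for $B_{x_i},W_{x_i},S_{x_i}$. If $y\in B_i\cap W_j$, then $i\neq j$ and $N(y)\subseteq S_l$ for the third index $l$, which is impossible. So $B^*=\bigcup B_i$ and $W^*=\bigcup W_i$ are disjoint. The set $Z$ of the other vertices of $H$ is contained in every $S_i$.

Let $U=B^*\cap N(W^*)$ and $U'=W^*\cap N(B^*)$. An edge of $H$ between $B_i$ and $W_j$ is possible only if $i=j$. Hence each vertex of $U\cup U'$ lies in two of the sets $S_i$, and
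\begin{equation}\label{tri}
3|Z|+2|U|+2|U'|\leq|S_1|+|S_2|+|S_3|<3\kappa(H)\,.
\end{equation}
We claim that $\kappa(H)\leq|Z|+|U|+|U'|/3$. If $U\neq B^*$, then $Z\cup U$ is a vertex-cut of $H$. If $U=B^*$, choose $y_i\in B_i$ for each $i$. Then $N(y_i)\subseteq Z\cup U\cup(U'\cap W_i)$, and the three sets $U'\cap W_i$ are disjoint. So some $y_i$ has degree at most $|Z|+|U|+|U'|/3$, and the claim follows. By symmetry $\kappa(H)\leq|Z|+|U'|+|U|/3$. The sum of these two inequalities contradicts \eqref{tri}.
\qed

\begin{lemma}\label{lower}
For any graphs $G$ and $H$, with $k=\min\{\kappa(H),\kappa(H\times K_2)\}$,
$$\kappa(G\times H)\geq\min\{k\,\delta(G),\ \kappa(G)\,\nu(H\times K_2)\}\,.$$
\end{lemma}

\proof Assume that $|S|<k\delta(G)$, and call $x$ {\em thin} if $|S_x|<k$. Every vertex of $G$ has a thin neighbor. Since $k\leq\delta(H)$, we have the following.
\begin{quote}
$(*)$ If $x'$ is a thin neighbor of $x$, then every color in $H_x$ occurs in $H_{x'}$.
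\end{quote}

Suppose that there is a mixed vertex, and choose one, $x$, with $a=|S_x|$ smallest. Let $x'$ be a thin neighbor of $x$. By $(*)$ it is mixed, so $a<k$ and $x$ is thin. For $z\in N(x)$ the set $H_x\cup H_z$ induces a copy of $H\times K_2$ that contains both colors, so $|S_z|\geq k-a$. Every $z\in N(x')$ is mixed or not thin, so $|S_z|\geq a$. By $(*)$ and Lemma \ref{triangle}, every $z\in N(x)\cap N(x')$ has $|S_z|\geq k$. Therefore
$$|S|\geq(k-a)|N(x)|+a|N(x')|\geq k\delta(G)\,,$$
a contradiction.

So no vertex is mixed, and the projections $B_G$ and $W_G$ of $B$ and $W$ to $G$ are disjoint. By $(*)$ there are thin vertices $b\in B_G$ and $w\in W_G$, and no edge between $B_G$ and $W_G$ has a thin end. By Menger's theorem there are $\kappa(G)$ internally disjoint paths from $b$ to $w$. Each of them has an inner vertex $z\notin B_G\cup W_G$, or two consecutive inner vertices $z\in B_G$ and $z'\in W_G$. In the first case $|S_z|=|V(H)|\geq\nu(H\times K_2)$. In the second case $S$ covers all edges between $H_z$ and $H_{z'}$, so $|S_z|+|S_{z'}|\geq\nu(H\times K_2)$. Hence $|S|\geq\kappa(G)\,\nu(H\times K_2)$.
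\qed

\noindent{\bf Proof of Theorem \ref{exact}.}
If $H$ has the stated properties, then $k=\delta(H)$ and $\nu(H\times K_2)=|V(H)|$. The equality then follows from Lemma \ref{lower} and Observation \ref{upper}.

Conversely, suppose that the equality holds for every $G$, and let $n>|V(H)|$. For $G=K_2$ it says that $\kappa(H\times K_2)=\delta(H)$. For $G=K_n$, together with Observation \ref{upper}, it gives $(n-1)\delta(H)\leq n\kappa(H)$, and so $\kappa(H)=\delta(H)$. Finally let $G$ consist of two copies of $K_n$ joined by one edge $xx'$. The equality gives $\kappa(G\times H)=|V(H)|$. A minimum vertex cover of the edges between $H_x$ and $H_{x'}$ is a vertex-cut, and by K\H onig's theorem it has size $\nu(H\times K_2)$. So $H\times K_2$ has a perfect matching.

It is well known that almost every graph $H$ of order $m$ is Hamiltonian, has $\kappa(H)=\delta(H)=(1/2+o(1))m$, and has an edge between any two sets of at least $m/100$ vertices \cite{bo}. Suppose that for such a graph $H\times K_2$ has a vertex-cut $S$ with $|S|<\delta(H)$. Each part of this bipartite graph has at least $0.49m$ vertices outside $S$. We may assume that the first part has at least $m/100$ white vertices. Then the second part has fewer than $m/100$ black vertices, and so at least $m/100$ white ones. Hence the first part also has fewer than $m/100$ black vertices. Since $|S|<\delta(H)$, there is an edge with black ends. The neighborhoods of its ends are disjoint subsets of $B\cup S$, so $2\delta(H)<m/50+\delta(H)$, a contradiction.
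\qed

Theorem \ref{exact} applies to odd cycles, and so it extends the formula of \cite{sb} for $\kappa(G\times C_{2l+1})$ from bipartite graphs $G$ to all graphs. It has the following counterpart for bipartite $H$, which includes even cycles.

\begin{remark}
If $H$ is bipartite, has a perfect matching, and $\kappa(H)=\delta(H)$, then for every graph $G$
$$\kappa(G\times H)=\min\{\delta(G)\delta(H),\tfrac12\kappa(G\times K_2)|V(H)|\}\,.$$
\end{remark}

\proof Let $V_0$ and $V_1$ be the parts of $H$. The sets $\{x\}\times V_i$ have size $|V(H)|/2$ and are indexed by the vertices $(x,i)$ of $G\times K_2$. Two of them induce a copy of $H$ if their indices are adjacent, and no edges otherwise. This gives the upper bound. For the lower bound repeat the proof of Lemma \ref{lower} with $k=\kappa(H)$, with these sets in place of the layers, $G\times K_2$ in place of $G$, and $H$ in place of $H\times K_2$. Lemma \ref{triangle} is not needed, because $G\times K_2$ has no triangles.
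\qed

\begin{thebibliography}{99}

\bibitem{bo} B. Bollob\'as, Random Graphs, second edition, Cambridge University Press, 2001.

\bibitem{bs} B. Bre\v sar, S. \v Spacapan, On the connectivity of the direct product of graphs, Australas. J. Combin. 41 (2008) 45--56.

\bibitem{gv} R. Guji, E. Vumar, A note on the connectivity of Kronecker products of graphs, Appl. Math. Lett. 22 (2009) 1360--1363.

\bibitem{book} R. Hammack, W. Imrich, S. Klav\v zar, Handbook of Product Graphs, second edition, CRC Press, 2011.

\bibitem{kn} E. Kushilevitz, N. Nisan, Communication Complexity, Cambridge University Press, 1997.

\bibitem{mv} A. Mamut, E. Vumar, Vertex vulnerability parameters of Kronecker products of complete graphs, Inform. Process. Lett. 106 (2008) 258--262.

\bibitem{sb} A. V. Sonawane, Y. M. Borse, Connectivity of the tensor product of graphs and cycles, J. Ramanujan Math. Soc. 36 (2021).

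\bibitem{cart} S. \v Spacapan, Connectivity of Cartesian products of graphs, Appl. Math. Lett. 21 (2008) 682--685.

\bibitem{strong} S. \v Spacapan, Connectivity of strong products of graphs, Graphs Combin. 26 (2010) 457--467.

\bibitem{edge} S. \v Spacapan, A characterization of the edge connectivity of direct products of graphs, Discrete Math. 313 (2013) 1385--1393; arXiv:1208.4995.

\bibitem{wx} W. Wang, N.-N. Xue, Connectivity of direct products of graphs, arXiv:1102.5180.

\bibitem{wy} W. Wang, Z. Yan, Connectivity of Kronecker products by $K_2$, arXiv:1106.1255.

\bibitem{wy2} W. Wang, Z. Yan, Connectivity of Kronecker products with complete multipartite graphs, Discrete Appl. Math. 161 (2013) 1655--1659.

\bibitem{ww} Y. Wang, B. Wu, Proof of a conjecture on connectivity of Kronecker product of graphs, Discrete Math. 311 (2011) 2563--2565.

\bibitem{we} P. M. Weichsel, The Kronecker product of graphs, Proc. Amer. Math. Soc. 13 (1962) 47--52.

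\bibitem{lex} C. Yang, J.-M. Xu, Connectivity of lexicographic product and direct product of graphs, Ars Combin. 111 (2013) 3--12.

\bibitem{yt} J. Yin, Y. Tian, Super connected direct product of graphs and cycles, arXiv:2205.04825.

\bibitem{zh} C.-Q. Zhang, Finding critical independent sets and critical vertex subsets are polynomial problems, SIAM J. Discrete Math. 3 (1990) 431--438.

\end{thebibliography}

\end{document}
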